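\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath,enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\cH{{\mathcal H}}
\newcommand\cL{{\mathcal L}}
\newcommand\cO{{\mathcal O}}
\newcommand\fm{{\mathfrak m}}
\renewcommand\AA{{\mathbb A}}
\newcommand\GG{{\mathbb G}}
\newcommand\KK{{\mathbb K}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\RR{{\mathbb R}}
\renewcommand\SS{{\mathbb S}}
\newcommand\TT{{\mathbb T}}
\newcommand\ZZ{{\mathbb Z}}
\DeclareMathOperator{\val}{val}
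\DeclareMathOperator{\sval}{sval}
\DeclareMathOperator{\fval}{fval}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\title{Tropical linear spaces that are tropicalisations of nonlinear varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tropical linear space is realisable if it is the tropicalisation of a linear space.
We ask whether a non-realisable one can still be, as a set, the tropicalisation of some other variety.
Over a trivially valued field of characteristic zero this is impossible, by theorems of Yu and Ingleton.
We prove that it happens over every other algebraically closed real-valued field.

In each positive characteristic we use Witt vectors to construct matroids that are representable over no field, yet whose Bergman fans are tropicalisations of irreducible varieties.
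The matroids with this property form a class strictly between the representable and the algebraic ones.
Over a non-trivially valued field we find non-realisable examples already among tropical planes.
In rank $r$ on $n$ elements we obtain families of tropicalisations of dimension at least $\frac1n\binom nr$, against $r(n-r)$ for the tropical Grassmannian.
The same construction applies to signed tropical linear spaces and, in positive residue characteristic, to fine tropical linear spaces.
\end{abstract}

\section{Introduction}

An \emph{enriched tropical linear space} $\cL_M$ is the set of covectors of a matroid $M$ over a tropical extension $F[\Gamma]$ of a tract $F$.
These spaces were introduced by Smith~\cite{Smith}, and include ordinary, signed and fine tropical linear spaces.
One reason for the definition is that they model the images of linear spaces.
Smith shows that if $\nu$ is the ordinary, signed or fine valuation on a field of Hahn series and $L$ is a linear space, then $\nu(L)$ is an enriched tropical linear space.
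The spaces obtained from linear spaces are called \emph{realisable}.

We study the converse problem.
\begin{quote}
If $\cL_M$ is the tropicalisation of an algebraic variety $X$, must $M$ be realisable?
\end{quote}
Two cases are known, and in both the answer is yes.
If the tropicalisation has multiplicity one, then $X$ has degree one and is itself linear; see~\cite{KatzPayne,Fink}.
If $\cL_M$ is the Bergman fan of an ordinary matroid, then Yu~\cite{Yu} showed that $M$ is algebraic, whatever the multiplicity.
In characteristic zero it is then representable, by a theorem of Ingleton~\cite{Ingleton}.
This leaves Bergman fans in positive characteristic, and valuated matroids in every characteristic.

Our first theorem concerns Bergman fans.
For a finite abelian $p$-group $B$, write $\len(B)=\log_p|B|$.
A family $(A_e)_{e\in E}$ of non-zero subgroups of a finite abelian $p$-group \emph{induces} a matroid on $E$, in which $I$ is independent if
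\begin{equation}\label{eq:induced}
\len\Big(\sum_{e\in J}A_e\Big)\ \geq\ |J| \qquad\text{for all } J\subseteq I \, .
\end{equation}

\begin{thm}\label{thm:A}
Let $k$ be an algebraically closed field of characteristic $p>0$.
If $M$ is induced by subgroups of a finite abelian $p$-group, then its Bergman fan is the tropicalisation of an irreducible variety over $k$.
Among these matroids there is one, of rank $2p+2$ on $4p+6$ elements, that is not representable over any field or division ring.
\end{thm}

To our knowledge these are the first non-representable matroids whose Bergman fans are tropical varieties.
One might now guess that Yu's necessary condition is also sufficient.
It is not.
Write $F_7$ and $F_7^-$ for the Fano and non-Fano matroids.

\begin{thm}\label{thm:B}
The matroid $F_7\oplus F_7^-$ is algebraic in characteristic two, but its Bergman fan is not the tropicalisation of an irreducible variety over any trivially valued algebraically closed field.
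\end{thm}

When the valuation is non-trivial, examples exist in all characteristics and in large families.
Recall that a matroid of rank $r$ is \emph{sparse paving} if any two of its non-bases share at most $r-2$ elements.
Assigning a positive \emph{depth} $d_H$ to each non-basis $H$, and the value $0$ to each basis, gives a valuated matroid $M_d$.

\begin{thm}\label{thm:C}
Let $K$ be an algebraically closed field with value group $0\neq\Gamma\subseteq\RR$.
Take a sparse paving matroid of rank $r$ on $n$ elements, $2\leq r\leq n-2$, represented by a matrix over the valuation ring whose non-zero maximal minors are units.
If the depths $d_H\in\Gamma_{>0}$ satisfy
\[
(n-r-2)\max_H d_H\ <\ (n-r)\min_H d_H \, ,
\]
then $\cL_{M_d}$ is the tropicalisation of an irreducible variety over $K$.
\end{thm}

Theorem~\ref{thm:enriched} is the enriched form of this statement.
It covers the signed valuation, and the fine valuation in positive residue characteristic, with arbitrary signs or leading coefficients on the non-bases.
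The Pappus matroid gives a tropical plane that is a tropicalisation but is realisable over no field (Example~\ref{ex:pappus}).
Other matroids give families of dimension at least $\frac1n\binom nr$ (Corollary~\ref{cor:dimension}), which for $3\leq r\leq n/2$ is at least a sixth of the dimension of the whole Dressian.

Together these results answer our question, for ordinary tropical linear spaces, over every algebraically closed field with a real valuation.

\begin{thm}\label{thm:D}
Let $K$ be an algebraically closed field with a valuation $K\to\RR\cup\{\infty\}$.
The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item every tropical linear space that is the tropicalisation of an irreducible variety over $K$ is realisable over some valued field;
\item $K$ has characteristic zero and its valuation is trivial.
\end{enumerate}
\end{thm}

\subsection{Motivation and related work}

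\paragraph{Realisability of tropical linear spaces}
Tropical linear spaces were introduced by Speyer~\cite{Speyer}, and are parametrised by the Dressian.
The cones of the Dressian attached to sparse paving matroids, and the use of the Pappus configuration to find non-realisable points, go back to Herrmann, Jensen, Joswig and Sturmfels~\cite{HJJS}.
The closest earlier work to ours is Yu's paper~\cite{Yu} on set-theoretic realisability.
A closely related problem is studied by Huh~\cite{Huh}, who regards a Bergman fan as a homology class of the permutohedral variety and considers when it, its multiples, or approximations to it are classes of subvarieties.
The role of multiplicities also arises for tropical ideals.
Draisma and Rinc\'on~\cite{DraismaRincon} obstruct certain Bergman fans with multiplicity one and ask about other multiplicities; see~\cite{Nakajima} for recent progress on the multiplicity one problem.

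\paragraph{Algebraic matroids}
Non-representable algebraic matroids are usually built from a one-dimensional algebraic group and its endomorphisms~\cite{Lindstrom,EvansHrushovski,BCD}.
A Bergman fan demands more than an algebraic representation: the variety must be a cone, and must project finitely onto every basis.
Theorem~\ref{thm:A} meets these demands by using groups of Witt vectors, which turn linear algebra over $\ZZ/p^m$ into weighted homogeneous algebra over $k$.
This is the idea of the Greenberg transform~\cite{Greenberg}.
The combinatorics of subgroup arrangements belongs to the theory of matroids over rings of Fink and Moci~\cite{FinkMoci}, and our non-representable example is Lazarson's configuration~\cite{Lazarson} read modulo $p^2$.
Theorem~\ref{thm:B} relies on Hrushovski's group configuration theorem, whose use for matroids is due to Evans and Hrushovski~\cite{EvansHrushovski}.

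\paragraph{Enriched valuations}
Enriched valuations and fine tropical varieties were introduced by Maxwell and Smith~\cite{MaxwellSmith}.
We use the framework of~\cite{Smith}, including the passage from a covector to a covector of an initial matroid.
For the topology of signed tropical linear spaces, see Olarte, Rinc\'on and Smith~\cite{ORS}.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} fixes notation for enriched valuations and their linear spaces.
Section~\ref{sec:bergman} deals with Bergman fans.
We give a criterion for a variety to tropicalise to one, verify it for groups of Witt vectors to prove Theorem~\ref{thm:A}, and then prove Theorem~\ref{thm:B}.
Section~\ref{sec:enriched} deals with non-trivial valuations.
We prove the enriched form of Theorem~\ref{thm:C}, and finish with examples, the proof of Theorem~\ref{thm:D}, and the cases that remain open.

\section{Preliminaries}\label{sec:prelim}

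We recall only what we need, and refer to~\cite{BakerBowler,Smith} for matroids over tracts and to~\cite{MaclaganSturmfels} for tropical geometry.

\subsection{Enriched valuations}

Let $K$ be a field with valuation $\val$ and value group $\Gamma\subseteq\RR$.
We write $\cO$ for the valuation ring, $\fm$ for its maximal ideal, $k$ for the residue field and $\bar a$ for the residue of $a\in\cO$.
A vector is \emph{primitive} if the least valuation of its entries is $0$.

We use three tracts $F$.
A formal sum of non-zero elements is \emph{null} if it is empty, or if it has at least two terms (for the Krasner hyperfield $\KK$), contains both signs (for the sign hyperfield $\SS$), or adds up to zero (for the field $k$).
The \emph{tropical extension} $F[\Gamma]$ consists of the group $F^\times\times\Gamma$ and a zero element $\infty$.
For $Y=(a,\gamma)$ we call $|Y|=\gamma$ the \emph{modulus} and put $\theta(Y)=a$.
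A sum in $F[\Gamma]$ is null if the images under $\theta$ of its non-zero terms of least modulus form a null sum in $F$.
We write $\TT=\KK[\RR]$.

We consider three enriched valuations $\nu\colon K\to F[\Gamma]$, each with $\Gamma\neq0$.
\begin{enumerate}[label=(\alph*)]
\item $K$ is algebraically closed, $F=\KK$ and $\nu=\val$.
\item $K$ is real closed with $\cO$ convex, $F=\SS$ and $\nu=\sval$ records the sign and the valuation.
\item $K$ is algebraically closed with residue characteristic $p>0$ and a fixed splitting $\gamma\mapsto t^\gamma$ of the valuation, $F=k$, and $\nu=\fval$ sends $a\neq0$ to $(\overline{at^{-\val(a)}},\val(a))$.
\end{enumerate}
In each setting $\nu$ is multiplicative and is trivial on $1+\fm$.
On units it is given by $\nu(u)=(\bar\nu(\bar u),0)$, where $\bar\nu\colon k\to F$ is the trivial map, the sign or the identity.

\begin{lemma}\label{lem:null}
If $a_1,\dots,a_m\in K$ satisfy $\val(\sum a_i)>\min\val(a_i)$, then $\sum\nu(a_i)$ is null.
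\end{lemma}
\begin{proof}
Divide by a term of least valuation.
The non-zero residues then add up to zero in $k$, so their images under $\bar\nu$ form a null sum.
\end{proof}

\subsection{Enriched tropical linear spaces}

Let $E$ be a finite ordered set.
An $F[\Gamma]$-matroid $M$ of rank $r$ is given by a function $P\colon\binom Er\to F[\Gamma]$ satisfying the Pl\"ucker relations.
Our tracts are perfect, so when $P$ never takes the value $\infty$ it is enough to check the three-term relations~\cite{BakerBowler,BowlerPendavingh}.
The \emph{enriched tropical linear space} $\cL_M$ is the set of \emph{covectors} of $M$.
These are the $Y\in F[\Gamma]^E$ such that
\[
\sum_{i=0}^r(-1)^iP(J-e_i)\,Y_{e_i}\quad\text{is null for every } J=\{e_0<\dots<e_r\}\subseteq E \, .
\]
Covectors of $F$-matroids are defined in the same way.
We need the following standard fact.
For $F=\KK$ it says that every flat is the vanishing set of a point, for $F=\SS$ it describes the covectors of a realisable oriented matroid~\cite{BLSWZ}, and for $F=k$ it is linear algebra.

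\begin{lemma}\label{lem:residual}
Let $(\bar\ell_e)_{e\in E}$ be linear forms spanning the dual of $k^r$.
The covectors of the $F$-matroid obtained by applying $\bar\nu$ to their determinants are the tuples $(\bar\nu(\bar\ell_e(\bar x)))_{e\in E}$ with $\bar x\in k^r$.
\end{lemma}

A $\TT$-matroid is a valuated matroid.
It is \emph{realisable} if, up to an additive constant, $P$ is the valuation of the maximal minors of a matrix over some valued field.
We regard an ordinary matroid $M$ as a valuated matroid with values $0$ and $\infty$.
Then $\cL_M$ is its \emph{Bergman fan}, including the points at infinity: it consists of all $w\in\TT^E$ whose minimum on each circuit is infinite or attained twice.

For a variety $X\subseteq\AA^E$ over a valued field, the \emph{tropicalisation} $\trop(X)\subseteq\TT^E$ is $\val(X(K'))$, where $K'$ is an algebraically closed valued extension with value group $\RR$.
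It does not depend on the choice of $K'$.
If $k$ is trivially valued, we take $K'$ to be the field of Hahn series in $t$ over $k$.
We use the following result of Yu.

\begin{theorem}[\cite{Yu}]\label{thm:yu}
Let $M$ be a matroid and $X$ an irreducible variety with $\trop(X)=\cL_M$.
Then $M$ is the algebraic matroid of the coordinate functions on $X$.
\end{theorem}

\section{Bergman fans of non-representable matroids}\label{sec:bergman}

Throughout this section $k$ is an algebraically closed field with the trivial valuation.

\subsection{A criterion}

\begin{definition}
A homogeneous polynomial of degree $N\geq1$ in variables $(T_e)_{e\in C}$ is \emph{full} if every $T_e^N$ appears in it.
Elements $(y_e)_{e\in E}$ of a $k$-domain form a \emph{full representation} of a loopless matroid $M$ if $y_B$ is algebraically independent for each basis $B$, and $y_C$ is a zero of a full polynomial over $k$ for each circuit $C$.
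\end{definition}

A full representation of $M$ restricts to a full representation of every deletion of $M$.

\begin{proposition}\label{prop:criterion}
Let $(y_e)$ be a full representation of $M$, and let $X=\Spec k[y_e: e\in E]\subseteq\AA^E$.
Then $X$ is irreducible and $\trop(X)=\cL_M$.
\end{proposition}
\begin{proof}
The variety is irreducible because its coordinate ring is a domain.
Suppose that at some point of $X(K')$ the least valuation on a circuit $C$ is finite and is attained only at $e$.
Then $T_e^N$ gives the unique term of least valuation in the full polynomial of $C$, which is impossible.
Hence $\trop(X)\subseteq\cL_M$.

Conversely, let $w\in\cL_M$, and choose a basis $B$ greedily in order of decreasing weight.
For $e\notin B$ let $C_e$ be the fundamental circuit.
The greedy choice gives $w_e\leq w_b$ for all $b\in C_e-e$, and so $w\in\cL_M$ forces
\[
w_e=\min_{b\in C_e-e}w_b \, .
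\]
Each $y_e$ is integral over the polynomial ring $k[y_B]$, so $X\to\AA^B$ is finite and surjective.
Take a point of $X(K')$ with $y_b=c_bt^{w_b}$ for $b\in B$, where $c\in(k^\times)^B$ is general and $t^\infty=0$.

At this point the full polynomial of $C_e$ gives an equation
\[
y_e^N+\phi_1y_e^{N-1}+\dots+\phi_N=0 \, ,
\]
where $\phi_i$ is a form of degree $i$ in the $y_b$ with $b\in C_e-e$.
If $w_e=\infty$ then $y_e=0$.
Otherwise $\val(\phi_i)\geq iw_e$.
Since $\phi_N$ contains each pure power $y_b^N$ and $c$ is general, we also have $\val(\phi_N)=Nw_e$.
So every root of the equation has valuation $w_e$, and our point has valuation $w$.
\end{proof}

Full representations can be recognised geometrically.

\begin{lemma}\label{lem:hsop}
Let $R$ be a polynomial ring in $r$ variables of positive degrees, and let $M$ be a loopless matroid of rank $r$.
Let $(y_e)_{e\in E}$ be homogeneous elements of $R$ of the same positive degree.
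Suppose that for each basis $B$ the only common zero of $y_B$ is the origin, and that for each circuit $C$ the family $y_C$ is algebraically dependent.
Then $(y_e)$ is a full representation of $M$.
\end{lemma}
\begin{proof}
For each basis $B$, the Nullstellensatz and the graded Nakayama lemma show that $R$ is finite over $k[y_B]$.
In particular $y_B$ is algebraically independent.

For a circuit $C$, the relations among $y_C$ form a homogeneous prime ideal of height one, generated by an irreducible form $\Phi$.
Given $e\in C$, extend $C-e$ to a basis $B$.
The relations among $y_{B+e}$ also form a prime ideal of height one, and it contains $\Phi$, so it is generated by $\Phi$.
As $y_e$ is integral over $k[y_B]$, the form $\Phi$ divides a polynomial that is monic in $T_e$.
Its leading coefficient in $T_e$ is therefore constant, and by homogeneity it contains $T_e^{\deg\Phi}$.
\end{proof}

\subsection{Matroids induced by abelian $p$-groups}

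Now let $k$ have characteristic $p>0$.
Fix a finite abelian $p$-group $A$, an integer $m\geq1$ with $p^mA=0$, and non-zero subgroups $(A_e)_{e\in E}$.
Put $A_J=\sum_{e\in J}A_e$.
The function $J\mapsto\len(A_J)$ is increasing and submodular.
So~\eqref{eq:induced} defines a loopless matroid $M$, with rank function
\begin{equation}\label{eq:rank}
\operatorname{rk}(S)=\min_{J\subseteq S}\big(\len(A_J)+|S\setminus J|\big) \, ;
\end{equation}
see~\cite[Section 11.1]{Oxley}.

Let $W_m$ be the ring of Witt vectors $(x_0,\dots,x_{m-1})$ of length $m$ over $k$.
We use three of its basic properties~\cite[Chapter II]{Serre}.
Addition and negation are given by polynomials in the components.
Multiplication by $p$ is $(x_0,x_1,\dots)\mapsto(0,x_0^p,x_1^p,\dots)$.
Multiplication by the Teichm\"uller lift $[\lambda]$ of $\lambda\in k^\times$ scales $x_j$ by $\lambda^{p^j}$.

For an abelian group $B$ that is finite and killed by $p^m$, define
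\[
G(B)=\Hom(B,W_m) \, .
\]
The elements of $W_m$ killed by $p^a$ are those whose first $m-a$ components vanish.
Writing $B$ as a sum of cyclic groups therefore identifies $G(B)$ with an affine space of dimension $\len(B)$.
Homomorphisms of groups induce morphisms of these affine spaces.
The action $g\mapsto[\lambda]g$ makes $R=k[G(A)]$ a polynomial ring whose variables have degrees dividing $p^{m-1}$.

For $a\in A$ and $0\leq j<m$, define $f_{a,j}\in R$ by
\[
f_{a,j}(g)=\big(g(a)_j\big)^{p^{m-1-j}} \, .
\]
All of these functions are homogeneous of degree $p^{m-1}$.
Let $U_e$ be the $k$-span of the $f_{a,j}$ with $a\in A_e$.

\begin{lemma}\label{lem:witt}
For every $J\subseteq E$:
\begin{enumerate}[label=(\roman*)]
\item the common zero set of the spaces $U_e$, $e\in J$, has dimension $\len(A)-\len(A_J)$;
\item these spaces generate an algebra of transcendence degree at most $\len(A_J)$.
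\end{enumerate}
\end{lemma}
\begin{proof}
A homomorphism $g$ is a common zero exactly when it kills $A_J$.
So the zero set is the image of the injective morphism $G(A/A_J)\to G(A)$, which gives (i).
All the functions in question are pulled back along the restriction $G(A)\to G(A_J)$, which gives (ii).
\end{proof}

\begin{theorem}\label{thm:witt}
General elements $y_e\in U_e$ form a full representation of $M$.
Consequently $\cL_M$ is the tropicalisation of an irreducible variety over $k$.
\end{theorem}
\begin{proof}
Put $r=\len(A)$.
By adding $r$ further elements $e$ with $A_e=A$, and deleting them at the end, we may assume that $M$ has rank $r$.
We check the hypotheses of Lemma~\ref{lem:hsop}.

If $C$ is a circuit, then~\eqref{eq:induced} fails for $J=C$, so $\len(A_C)<|C|$.
Hence $y_C$ is algebraically dependent by Lemma~\ref{lem:witt}(ii).

Now let $B$ be a basis, put $U=\prod_{e\in B}U_e$, and consider
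\[
Z=\{(g,y)\in(G(A)\setminus\{0\})\times U \mid y_e(g)=0\text{ for all }e\in B\} \, .
\]
Stratify $G(A)\setminus\{0\}$ according to the set $J$ of those $e\in B$ for which all of $U_e$ vanishes at $g$.
By Lemma~\ref{lem:witt}(i) and~\eqref{eq:induced}, the stratum of $J$ has dimension at most $r-|J|$.
Over each of its points the fibre of $Z$ is a linear subspace of $U$ of codimension $r-|J|$.
Thus $\dim Z\leq\dim U$.

Every non-empty fibre of $Z\to U$ is stable under $g\mapsto[\lambda]g$, and so has positive dimension.
The image of $Z$ is therefore not dense in $U$.
Hence for general $y$ the origin is the only common zero of $y_B$.
As there are finitely many bases, Lemma~\ref{lem:hsop} and Proposition~\ref{prop:criterion} finish the proof.
\end{proof}

If $pA=0$ we may take $m=1$, and the variety is a linear space.
For larger $m$ the construction leaves the class of representable matroids, as we now show.

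Let $A=(\ZZ/p^2)^{p+1}$ with standard basis $u_0,\dots,u_p$, and put
\[
s=u_0+\dots+u_p \, ,\qquad s_i=s-u_i\quad(0\leq i\leq p) \, .
\]
These $2p+3$ elements $u_i,s,s_i$ each generate a subgroup of length two.
Let $M_p$ be the matroid induced by taking each of these subgroups \emph{twice}.
It has $4p+6$ elements, grouped in pairs.
Adding one subgroup increases length by at most two.
So~\eqref{eq:rank} shows that the rank of any union of pairs is the length of the subgroup that they generate.
In particular $M_p$ has rank $2p+2$.

\begin{proposition}\label{prop:nonrep}
The matroid $M_p$ is not representable over any division ring.
\end{proposition}
\begin{proof}
The quotient of $A$ by $s_0,\dots,s_p$ identifies every $u_i$ with $s$.
It is therefore cyclic, generated by $s$, with the one further relation $s=(p+1)s$.
So it has order $p$, and the pairs belonging to $s_0,\dots,s_p$ together have the odd rank $2p+1$.

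Suppose that $M_p$ is represented in a vector space $V$ of dimension $2p+2$.
The pairs span two-dimensional subspaces $V_i$, $S$ and $S_i$, corresponding to $u_i$, $s$ and $s_i$.
Comparing ranks gives $V=V_0\oplus\dots\oplus V_p$, and $V=S\oplus\bigoplus_{j\neq i}V_j$ for each $i$.
Thus $S$ projects isomorphically onto each $V_i$, and we may identify $V$ with $S^{p+1}$ so that $S$ is the diagonal.

Comparing ranks again, $S_i$ lies in both $S+V_i$ and $\bigoplus_{j\neq i}V_j$.
The intersection of these spaces consists of the vectors $(v,\dots,v,0,v,\dots,v)$ with $0$ in position $i$.
It has dimension two, so it equals $S_i$.
It follows that $S_0+\dots+S_p$ is the image of the endomorphism of $S^{p+1}$ given by the integer matrix with zeros on the diagonal and ones elsewhere.
Its dimension is twice the rank of that matrix over the prime field.
This is even, a contradiction.
\end{proof}

Theorem~\ref{thm:witt} and Proposition~\ref{prop:nonrep} prove Theorem~\ref{thm:A}.

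\begin{example}
Let $p=2$, where Witt addition is $(a,a')+(b,b')=(a+b,\,a'+b'+ab)$.
Then $R=k[a,b,c,a',b',c']$, with the unprimed variables in degree one and the primed variables in degree two.
The seven spaces $U_e$ are the pencils
\begin{gather*}
\langle a^2,a'\rangle \, ,\qquad\langle b^2,b'\rangle \, ,\qquad\langle c^2,c'\rangle \, ,\\
\langle a^2+b^2,\,a'+b'+ab\rangle \, ,\qquad\langle a^2+c^2,\,a'+c'+ac\rangle \, ,\qquad\langle b^2+c^2,\,b'+c'+bc\rangle \, ,\\
\langle a^2+b^2+c^2,\,a'+b'+c'+ab+ac+bc\rangle \, .
\end{gather*}
Two general members of each pencil parametrise a six-dimensional cone in $\AA^{14}$ with tropicalisation $\cL_{M_2}$.
The three pencils in the middle row vanish exactly on the line $a=b=c=0$, $a'=b'=c'$, so they have rank five.
Doubling the Fano matroid would give them rank four, and doubling the non-Fano matroid would give rank six.
\end{example}

\begin{remark}
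Any cone $X$ over $k$ with $\trop(X)=\cL_{M_p}$ that is irreducible has degree divisible by $p$.
Indeed, the origin is the only point of $X$ at which a basis vanishes, so each projection onto a basis is finite of degree $\deg X$.
If $p\nmid\deg X$, all these projections are separable.
By Theorem~\ref{thm:yu}, the tangent space at a general point would then represent $M_p$.
\end{remark}

\subsection{Algebraic matroids that do not occur}

We turn to Theorem~\ref{thm:B}, and allow $k$ to have any characteristic.
We use the group configuration theorem in the following form.

\begin{theorem}[Hrushovski; see {\cite{EvansHrushovski}} and {\cite[Chapter 5]{Pillay}}]\label{thm:group}
Let $a,b,c,f,g,w$ be elements of an extension field of $k$.
Suppose their algebraic matroid is simple of rank three, with dependent triples exactly $abf$, $bcg$, $cfw$ and $agw$.
Then, after replacing $k$ by an algebraically closed extension independent from these elements, there are a connected one-dimensional algebraic group $(G,+)$ over $k$ and independent generic points $\alpha,\beta,\gamma$ of $G$ such that $a,b,c,f,g,w$ are interalgebraic over $k$ with
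\[
\alpha \, ,\quad\beta \, ,\quad\gamma \, ,\quad\alpha+\beta \, ,\quad\beta+\gamma \, ,\quad\alpha+\beta+\gamma
\]
respectively.
\end{theorem}

The group $G$ is $\GG_a$, $\GG_m$ or an elliptic curve.
All three occur for algebraic matroids, but a Bergman fan allows only the first.

\begin{lemma}\label{lem:additive}
Suppose $X$ is irreducible, $\trop(X)=\cL_M$ for a matroid $M$, and six of the coordinate functions are as in Theorem~\ref{thm:group}.
Then $G=\GG_a$.
\end{lemma}
\begin{proof}
Extending $k$ does not change $\trop(X)$.
The triple $abf$ is a circuit of $M$ by Theorem~\ref{thm:yu}.
So for every real valuation $v$ on $\overline{k(a,b)}$ that is trivial on $k$, the minimum of $v(a),v(b),v(f)$ is attained twice.

Fix a valuation on $\overline{k(b)}$, trivial on $k$, with $v(b)=-1$.
It has value group $\QQ$ and residue field $k$.
For $\lambda\in\RR$, take its Gauss extension with $v(a)=\lambda$, and extend further to a valuation $v_\lambda$ on $\overline{k(a,b)}$.

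First let $\lambda=0$.
Then $v_0(f)=-1$, so $\overline{k(f)}$ also has residue field $k$.
On the other hand $v_0$ is trivial on $\overline{k(a)}$.
Thus $\alpha$ is a point of $G$ over the valuation ring, and its reduction is not in $G(k)$.
If $\beta$ were a point over the valuation ring, then so would be $\alpha+\beta$.
Both would reduce to points of $G(k)$, and hence so would $\alpha$.
Therefore $\beta$ is not a point over the valuation ring.
This excludes elliptic curves, by properness, and shows that $v(\beta)\neq0$ if $G=\GG_m$.

Suppose $G=\GG_m$, written multiplicatively, and take an irrational $\lambda<-1$.
Then $v_\lambda(f)=\lambda$, so both $\overline{k(a)}$ and $\overline{k(f)}$ have value group $\QQ\lambda$.
It follows that $v(\beta)=v_\lambda(\alpha\beta)-v_\lambda(\alpha)$ lies in $\QQ\cap\QQ\lambda=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
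Label the elements of $F_7^-$ so that its lines are $abf$, $bcg$, $ach$, $cfw$, $agw$ and $bhw$.
The matroid $F_7$ has the additional line $fgh$.
In characteristic two, $F_7$ is representable and $F_7^-$ is the algebraic matroid of $a,b,c,ab,bc,ac,abc$.
So their direct sum is algebraic.

Now suppose that $\trop(X)=\cL_M$ with $X$ irreducible, and that $M$ has $F_7$ or $F_7^-$ as a restriction.
By Theorems~\ref{thm:yu} and~\ref{thm:group} and Lemma~\ref{lem:additive}, we obtain points $\alpha,\beta,\gamma$ of $\GG_a$.
Both $h$ and $\alpha+\gamma$ lie in $\overline{k(a,c)}\cap\overline{k(b,w)}$.
This field has transcendence degree at most $2+2-3=1$, so they are interalgebraic.
Hence $fgh$ is dependent exactly when $\alpha+\beta$, $\beta+\gamma$ and $\alpha+\gamma$ are algebraically dependent, that is, exactly in characteristic two.
So $M$ cannot have both $F_7$ and $F_7^-$ as restrictions.
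\end{proof}

\section{Enriched tropical linear spaces from nonlinear varieties}\label{sec:enriched}

In this section $\nu\colon K\to F[\Gamma]$ is as in one of the settings (a), (b), (c).
We write $\overline K$ for the algebraic closure of $K$, which has the same value group.

\subsection{The construction}

Let $|E|=n$ and $2\leq r\leq n-2$.
Fix linear forms $(\ell_e)_{e\in E}$ in $x=(x_1,\dots,x_r)$ with coefficients in $\cO$, and let $\Delta(B)$ be the determinant of the forms indexed by $B\in\binom Er$.
We assume that each $\Delta(B)$ is zero or a unit, and that the forms represent a sparse paving matroid $N$ with a non-empty set $\cH$ of non-bases.
The reduced forms $\bar\ell_e$ also represent $N$.
Every proper flat of $N$ is either independent or a member of $\cH$.

For each $H\in\cH$ choose an arbitrary non-zero $\pi_H\in\fm$, and put $d_H=\val(\pi_H)$.
Define
\[
\widetilde\Delta(B)=\begin{cases}\pi_B & B\in\cH \, ,\\ \Delta(B) & B\notin\cH \, .\end{cases}
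\]
In a three-term Pl\"ucker relation, sets from different terms share $r-1$ elements, so at most one term involves $\cH$.
Since $\widetilde\Delta\equiv\Delta$ modulo $\fm$, Lemma~\ref{lem:null} shows that $\nu\circ\widetilde\Delta$ satisfies these relations.
It therefore defines an $F[\Gamma]$-matroid $M$.
In setting (a) this is the valuated matroid $M_d$ of Theorem~\ref{thm:C}.

For $J=\{e_0<\dots<e_r\}$, put $c_{J,e_i}=(-1)^i\Delta(J-e_i)$ and $\tilde c_{J,e_i}=(-1)^i\widetilde\Delta(J-e_i)$.
Cramer's rule gives
\begin{equation}\label{eq:cramer}
\sum_{e\in J}c_{J,e}\,\ell_e=0 \, .
\end{equation}
If $J$ contains no member of $\cH$, then every $\tilde c_{J,e}=c_{J,e}$ is a unit.
Otherwise $J=H+f$ for a unique $H\in\cH$.
In that case $\tilde c_{J,e}=c_{J,e}$ is a unit for $e\in H$, while $c_{J,f}=0$ and $\tilde c_{J,f}=\epsilon_J\pi_H$ for a sign $\epsilon_J$.

For each $H\in\cH$ choose an element $e_H\in H$.
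Choose a linear form $\lambda_H$ over $\cO$ such that replacing $\ell_{e_H}$ by $\lambda_H$ in $\Delta(H)$ gives determinant $1$; a suitable unit multiple of any $\ell_f$ with $f\notin H$ will do.
Let $p_H\in\cO^r$ be the common zero of the $\ell_e$, $e\in H$, with $\lambda_H(p_H)=1$.
Then $\ell_f(p_H)$ is a unit for each $f\notin H$.
Apply Cramer's rule to $J=H+f$ with $\ell_{e_H}$ replaced by $\lambda_H$, and evaluate at $p_H$.
This gives
\begin{equation}\label{eq:normalise}
c_{J,e_H}=-\epsilon_J\,\ell_f(p_H) \, .
\end{equation}

Call an integer $q\geq n-r$ \emph{admissible} if it is arbitrary in setting (a), odd in setting (b), and a power of $p$ in setting (c).
Given such a $q$, define forms of degree $q$ by
\[
Q_H=\lambda_H^{\,q-n+r}\prod_{f\notin H}\frac{\ell_f}{\ell_f(p_H)} \, ,
\]
so that $Q_H(p_H)=1$.
Let $\widehat X\subseteq\AA^r\times\AA^{\cH}$ be the cone of points $(x,z)$ with $z_H^q=Q_H(x)$ for all $H$.
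Let $X\subseteq\AA^E$ be its image under the linear map
\begin{equation}\label{eq:map}
y_e=\ell_e(x)+\sum_{H\,:\,e_H=e}\pi_H\,z_H \, .
\end{equation}
Thus $X$ is a multivalued perturbation of the linear space that represents $N$.

\begin{theorem}\label{thm:enriched}
Suppose that $q$ is admissible and
\begin{equation}\label{eq:ratio}
(q-2)\max_Hd_H<q\min_Hd_H \, .
\end{equation}
Then $X$ is a closed subvariety of dimension $r$, and $\nu(X(K))=\cL_M$.
In settings (a) and (c) the same holds for every irreducible component of $X$.
\end{theorem}

Theorem~\ref{thm:C} is the case $q=n-r$ of setting (a), applied over $K$ and over an algebraically closed extension with value group $\RR$.

\subsection{Computing the tropicalisation}

Every non-zero point of $\widehat X(\overline K)$ can be scaled by an element of $K^\times$ so that $x$ is primitive.
Then each $z_H$ is integral, and
\begin{equation}\label{eq:reduction}
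\bar y_e=\bar\ell_e(\bar x)\qquad\text{for all }e\in E \, .
\end{equation}
In particular $y_B$ is primitive for every basis $B$ of $N$.

\begin{lemma}\label{lem:surjective}
The set $X$ is closed of dimension $r$.
For every basis $B$ of $N$, the map $y_B\colon\widehat X(K)\to K^B$ is surjective.
In settings (a) and (c) it is surjective on every irreducible component of $\widehat X$.
\end{lemma}
\begin{proof}
The cone $\widehat X$ is finite and flat over $\AA^r$, so each of its components has dimension $r$.
The linear forms $y_B$ vanish on it only at the origin, so they define a finite map to $\AA^B$.
Hence $y$ is finite too, $X$ is closed, and each component surjects onto $\AA^B$.

In setting (b), each $Q_H(x)$ with $x\in K^r$ has a unique $q$-th root in $K$.
So $x\mapsto y_B$ is a continuous semialgebraic map $K^r\to K^B$.
It commutes with multiplication by all scalars, including $-1$, and vanishes only at the origin.
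By Borsuk's theorem a continuous odd map from a sphere to itself is surjective.
For semialgebraic maps this holds over every real closed field, by Tarski's transfer principle.
The claim follows.
\end{proof}

The next estimate is the heart of the argument.
It says that near $p_H$ only the term $\pi_Hz_H$ of the perturbation is visible.

\begin{lemma}\label{lem:estimate}
Let $(x,z)\in\widehat X(\overline K)$ with $x$ primitive.
Suppose that $\val(y_e)>0$ for all $e\in H$, where $H\in\cH$, and let $J=H+f$.
Then $y_f$ is a unit, and there is a $q$-th root of unity $\zeta\in\overline K$ with
\begin{equation}\label{eq:estimate}
\val\Big(\sum_{e\in H}c_{J,e}\,y_e+\zeta\,\tilde c_{J,f}\,y_f\Big)\ >\ \min\Big(d_H,\ \min_{e\in H}\val(y_e)\Big) \, .
\end{equation}
In setting (c), and in setting (b) when $y\in K^E$, we may take $\zeta=1$.
\end{lemma}
\begin{proof}
By~\eqref{eq:reduction}, $\bar x$ is a non-zero multiple $\rho\,\bar p_H$.
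So $\bar y_f=\rho\,\bar\ell_f(\bar p_H)\neq0$.
Also $\bar z_H^{\,q}=\rho^q$, so $\bar z_H=\bar\zeta\rho$ for some $q$-th root of unity $\zeta$.
With~\eqref{eq:normalise} this gives
\begin{equation}\label{eq:main}
\val\big(c_{J,e_H}\pi_Hz_H+\zeta\,\tilde c_{J,f}\,y_f\big)>d_H \, .
\end{equation}

Put $s=\min_{e\in H}\val(\ell_e(x))$, which is positive and possibly infinite, and put $\sigma=\min(s,d_H)$.
Let $H'\in\cH$ be different from $H$.
At least two elements of $H$ lie outside $H'$, and their forms divide $Q_{H'}$.
Hence $\val(z_{H'})\geq2\sigma/q$.
By~\eqref{eq:ratio} we have $d_{H'}>(1-2/q)d_H\geq(1-2/q)\sigma$.
Therefore
\begin{equation}\label{eq:error}
\val(\pi_{H'}z_{H'})>\sigma\qquad\text{for all }H'\neq H \, .
\end{equation}

Substitute~\eqref{eq:map} into the left side of~\eqref{eq:estimate}.
The forms $\ell_e$ cancel by~\eqref{eq:cramer}.
By~\eqref{eq:main} and~\eqref{eq:error}, what remains has valuation greater than $\sigma$.
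It is now enough to show that the right side of~\eqref{eq:estimate} is at most $\sigma$.
This is clear if $\sigma=d_H$.
If $\sigma=s<d_H$, then each $y_e-\ell_e(x)$ has valuation greater than $s$, and so $\min_{e\in H}\val(y_e)=s$.

For the last statement, note that $\zeta$ may be replaced by $1$ whenever $\bar\zeta=1$ or the right side of~\eqref{eq:estimate} is less than $d_H$.
In setting (c) we always have $\bar\zeta=1$, as $q$ is a power of $p$.
In setting (b), suppose that $y\in K^E$ and that the right side equals $d_H$.
Dividing by $\pi_H$ and reducing shows that $\bar\zeta$ lies in the real closed field $k$.
As $q$ is odd, $\bar\zeta=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:enriched}]
Both $\nu(X(K))$ and $\cL_M$ contain $(\infty,\dots,\infty)$ and are stable under scaling.
So we need only consider tuples whose least modulus is $0$.

\emph{The inclusion $\nu(X(K))\subseteq\cL_M$.}
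Let $y\in X(K)$ be primitive.
It is the image of some $(x,z)\in\widehat X(\overline K)$ with $x$ primitive.
Fix $J\in\binom E{r+1}$.
We must show that $\sum_{e\in J}\nu(\tilde c_{J,e}y_e)$ is null.

By~\eqref{eq:cramer} and~\eqref{eq:reduction}, the sum $\sum_{e\in J}\tilde c_{J,e}y_e$ lies in $\fm$.
If one of its terms is a unit, Lemma~\ref{lem:null} applies.
Suppose that none is.
Since $y_B$ is primitive for every basis $B$, we must have $J=H+f$ with $H\in\cH$ and $y_e\in\fm$ for all $e\in H$.
Lemma~\ref{lem:estimate} then provides a root of unity $\zeta\in K$ with $\nu(\zeta)=\nu(1)$.
The right side of~\eqref{eq:estimate} is the least valuation of a term on the left, so Lemma~\ref{lem:null} applies again.

\emph{The inclusion $\cL_M\subseteq\nu(X(K))$.}
Let $Y\in\cL_M$ have least modulus $0$, and put $Z=\{e \mid |Y_e|>0\}$.
Define $\overline Y\in F^E$ to be $\theta(Y_e)$ for $e\notin Z$ and zero for $e\in Z$.
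In each relation defining $\cL_M$, the terms of modulus $0$ form a null sum, possibly an empty one.
So $\overline Y$ is a covector of the initial matroid of $M$ at the origin, which is the $F$-matroid of the forms $\bar\ell_e$.
By Lemma~\ref{lem:residual} there is a primitive $x^0\in\cO^r$ with
\[
\overline Y_e=\bar\nu\big(\bar\ell_e(\bar x^0)\big)\qquad\text{for all }e\in E \, .
\]
In particular $Z$ is a proper flat of $N$.
There are two cases.

Suppose first that $Z$ is independent, and extend it to a basis $B$.
By Lemma~\ref{lem:surjective}, there is a point of $\widehat X(K)$ with $y_e=\ell_e(x^0)$ for $e\in B\setminus Z$ and $\nu(y_e)=Y_e$ for $e\in Z$.
Its coordinate $x$ is primitive, and~\eqref{eq:reduction} applied to $B$ gives $\bar x=\bar x^0$.
So $\nu(y_e)=Y_e$ for all $e\notin Z$ as well.

Suppose instead that $Z=H\in\cH$, and fix $J=H+f$.
The sum $\sum_{e\in J}\nu(\tilde c_{J,e})Y_e$ is null, and its least modulus $\sigma$ is at most $d_H$.
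This modulus is attained at least twice, so it is attained at some $e_0\in H$ and at some element of the basis $B=J-e_0$.
We claim that there are $a_e\in K$ for $e\in B$, with $\nu(a_e)=Y_e$, such that
\[
T_\zeta=\sum_{e\in H-e_0}c_{J,e}\,a_e+\zeta\,\tilde c_{J,f}\,a_f
\qquad\text{satisfies}\qquad\nu(-T_\zeta)=\nu(c_{J,e_0})\,Y_{e_0} \, .
\]
Here $\zeta$ ranges over all $q$-th roots of unity in setting (a), and $\zeta=1$ otherwise.
In setting (a), take lifts with general leading coefficients.
In setting (b), some term of modulus $\sigma$ has the opposite sign to the term of $e_0$; take its lift to have a sufficiently large leading coefficient.
In setting (c), any lifts will do.

By Lemma~\ref{lem:surjective} there is a point of $\widehat X(K)$ with $y_B=a$, and its coordinate $x$ is primitive.
The forms $\bar\ell_e$ with $e\in H-e_0$ vanish at both $\bar x$ and $\bar x^0$, so $\bar x=\rho\,\bar x^0$ for some $\rho\in k^\times$.
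Since $\nu(y_f)=Y_f$, we have $\bar\nu(\rho)=\bar\nu(1)$.
Hence $\nu(y_e)=Y_e$ for all $e\notin H$, and by construction also for $e\in H-e_0$.
Finally, $y_e\in\fm$ for all $e\in H$, so Lemma~\ref{lem:estimate} gives
\[
\val(c_{J,e_0}y_{e_0}+T_\zeta)>\min(\sigma,\val(y_{e_0}))
\]
for one of the allowed $\zeta$.
As $\val(T_\zeta)=\sigma$, this forces $c_{J,e_0}y_{e_0}\in-T_\zeta(1+\fm)$.
So $\nu(y_{e_0})=Y_{e_0}$.

In settings (a) and (c), Lemma~\ref{lem:surjective} lets us choose these points on any given component of $\widehat X$.
This proves the final statement.
\end{proof}

\subsection{Examples}

\begin{example}[A non-realisable plane]\label{ex:pappus}
The Pappus matroid has elements $a_i,b_i,c_i$ for $i=1,2,3$.
Its non-bases are $a_1a_2a_3$, $b_1b_2b_3$, $c_1c_2c_3$ and the six triples $a_ib_jc_l$ with $\{i,j,l\}=\{1,2,3\}$.
It is sparse paving and is representable over every infinite field.

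Pappus's theorem is a polynomial identity over $\ZZ$, so it holds over every commutative ring in the following form.
If $a_3$ is a linear combination of $a_1,a_2$, and $b_3$ is a linear combination of $b_1,b_2$, then the three vectors
\begin{equation}\label{eq:pappus}
(a_i\times b_j)\times(a_j\times b_i) \, ,\qquad i<j \, ,
\end{equation}
have determinant zero.
Starting from a representation over $k$, lift the $a_i$ and $b_i$ to $\cO$ so that both triples stay dependent, and define the $c_l$ by~\eqref{eq:pappus}.
This gives a representation over $\cO$ whose non-zero minors are units.

Take $\delta\in\Gamma_{>0}$.
Give $c_1c_2c_3$ depth $3\delta$ and the other eight non-bases depth $4\delta$.
Inequality~\eqref{eq:ratio} holds for $q=6$ and $q=7$.
So by Theorem~\ref{thm:enriched}, the tropical plane $\cL_{M_d}$ is the tropicalisation of an irreducible surface in $\mathbb P^8$.
Over a real closed field, each of the $2^9$ choices of signs for the $\pi_H$ gives a signed tropical plane that is the signed tropicalisation of a real surface.

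However, $M_d$ is not realisable over any valued field.
Suppose it were.
After making the columns of one basis the identity matrix, we get nine vectors over a valuation ring whose determinants have the prescribed valuations.
Reduce modulo the ideal of elements of valuation greater than $3\delta$.
In the resulting local ring, the eight determinants of depth $4\delta$ vanish and the determinants of bases are units.
Hence $a_3$ is a combination of $a_1,a_2$, and $b_3$ is a combination of $b_1,b_2$.
Each $c_l$ is orthogonal to $a_i\times b_j$ and $a_j\times b_i$, which are independent over the residue field.
So $c_l$ is a multiple of the vector~\eqref{eq:pappus}.
The determinant of $c_1,c_2,c_3$ therefore vanishes in the quotient, although its valuation is $3\delta$.
This is a contradiction.

The argument uses only that $c_1c_2c_3$ has the unique smallest depth.
By taking the depths closer together, we also obtain non-realisable fine tropical planes that are fine tropicalisations in setting (c).
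\end{example}

Such examples are far more plentiful than realisable tropical linear spaces.

\begin{corollary}\label{cor:dimension}
Let $K$ be algebraically closed with value group $\RR$.
Let $2\leq r\leq n-2$, with $n$ invertible in $k$.
The valuated matroids of rank $r$ on $n$ elements whose tropical linear spaces are tropicalisations of irreducible varieties over $K$ contain a cone of dimension at least $\frac1n\binom nr$.
\end{corollary}
\begin{proof}
Let $E$ be the group of $n$-th roots of unity in $K$; its elements have distinct residues.
Choose $\omega\in E$ that is the product of the elements of at least $\frac1n\binom nr$ of the $r$-subsets of $E$.
For $e\in E$ put
\[
\ell_e=ex_1+e^2x_2+\dots+e^{r-1}x_{r-1}+\big(e^r+(-1)^r\omega\big)x_r \, .
\]
Then $\Delta(B)$ is a Vandermonde determinant times $\prod_{e\in B}e-\omega$.
So it vanishes when the product of $B$ is $\omega$, and is a unit otherwise.
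Two subsets with the same product cannot differ in exactly one element.
The matroid is therefore sparse paving; it is the Graham--Sloane construction~\cite{GrahamSloane}.
The depths allowed by Theorem~\ref{thm:C} form a non-empty open cone in $\RR^{\cH}$.
\end{proof}

For comparison, the tropical Grassmannian has dimension $r(n-r)$, and Pendavingh~\cite{Pendavingh} bounds the dimension of the Dressian by $\frac{3}{n-r+3}\binom nr$ for $r\geq3$.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
If the valuation is non-trivial, then (i) fails by Example~\ref{ex:pappus}.
If it is trivial and $K$ has positive characteristic, then (i) fails by Theorem~\ref{thm:A}.

Suppose that (ii) holds, and that $\cL_M=\trop(X)$ with $X$ irreducible.
Then $\cL_M$ is invariant under positive dilations.
A tropical linear space determines its valuated matroid up to an additive constant, so $M$ is constant on its bases and is an ordinary matroid.
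It is algebraic over $K$ by Theorem~\ref{thm:yu}, and hence representable by Ingleton's theorem~\cite{Ingleton}.
\end{proof}

\begin{remark}
We have not characterised the tropical linear spaces that are tropicalisations, and two natural cases remain open.
First, our smallest non-representable Bergman fan has rank six.
We do not know whether there is one of rank three, such as that of the non-Pappus matroid, which is algebraic in positive characteristic~\cite{Lindstrom}.
Second, in residue characteristic zero the fine valuation detects the root of unity in Lemma~\ref{lem:estimate}, so our construction does not produce a fine tropical linear space.
We do not know whether, in that case, a fine tropical linear space that is the fine tropicalisation of a variety must be realisable.
\end{remark}

\end{document}
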